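\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pL}{p_{\mathrm L}}
\newcommand{\pU}{p_{\mathrm U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title[Optimal white-noise thresholds]{Optimal White-Noise Thresholds for Bell Nonlocality and Steering of Arbitrary Bipartite States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how much white noise is needed to make every state $\rho$ on $\C^d\otimes\C^d$ Bell local. Almeida, Pironio, Barrett, T\'oth and Ac\'in bounded the largest $p$ for which $p\rho+(1-p)I/d^2$ is always local, leaving a gap between the orders $d^{-2}$ and $d^{-1}$. We prove that this value is $(4\kappa^{-2}+o(1))(\log d)^2/d^2$, where $\kappa=\max_{y>0}y^{-1}\log(1+y^2)$. The upper bound comes from Haar averaging on a block of logarithmic dimension, together with a central limit theorem for inner products of vectors drawn from exponentially small sets. We then construct local models for all states and all generalized measurements that attain the bound. As an application, we show that the corresponding threshold for steering is asymptotically four times smaller. Both constants are unchanged if only projective measurements are allowed.
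\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Measurements on an entangled state can produce correlations that have no classical explanation, and noise destroys these correlations. Let $\rho$ be a state on $\C^d\otimes\C^d$, that is, a positive semidefinite matrix of trace one, shared by Alice and Bob. A generalized measurement (POVM) is a finite family of positive semidefinite matrices with sum $I$. The state is \emph{local} if, for all finite families of POVMs $(M_{a|x})_a$ and $(N_{b|y})_b$, there are a probability measure $\pi$ and conditional distributions $P,Q$ such that
\begin{equation}\label{eq:local}
\Tr\bigl[\rho\,(M_{a|x}\otimes N_{b|y})\bigr]=\int P(a|x,\lambda)\,Q(b|y,\lambda)\,d\pi(\lambda).
\end{equation}
Equivalently, $\rho$ violates no Bell inequality. The state is \emph{unsteerable} if, for every finite family $(M_{a|x})_a$, there are $\pi$, $P$ and states $\sigma_\lambda$ on $\C^d$ such that
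\begin{equation}\label{eq:lhs}
\Tr_1\bigl[\rho\,(M_{a|x}\otimes I)\bigr]=\int P(a|x,\lambda)\,\sigma_\lambda\,d\pi(\lambda).
\end{equation}
Both classes are convex and invariant under local unitaries. Separable states are unsteerable, and unsteerable states are local.

For a visibility $p\in[0,1]$, set
\[
\rho_p:=p\rho+(1-p)\frac{I}{d^2}.
\]
We study the two thresholds
\begin{equation}\label{eq:thresholds}
\begin{aligned}
\pL(d)&:=\sup\{p:\rho_p\text{ is local for every state }\rho\},\\
\pU(d)&:=\sup\{p:\rho_p\text{ is unsteerable for every state }\rho\}.
\end{aligned}
\end{equation}
Thus $1-\pL(d)$ is the largest amount of white noise that a Bell experiment in local dimension $d$ can tolerate, when the state, the measurements and the inequality are all chosen optimally. This leads to the following question.

\medskip
\noindent\textbf{Question:} {\itshape How do $\pL(d)$ and $\pU(d)$ behave as $d\to\infty$, and which states keep their nonlocality under the largest amount of white noise?}
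\medskip

The bounds of Almeida et al.\ \cite{Almeida} for $\pL(d)$ differ by a factor of order $d$. We answer the question by finding the order and the leading constant of both thresholds.

\subsection{Related work}

For separability, the analogue of \eqref{eq:thresholds} equals $2/(d^2+2)$, by a formula of Vidal and Tarrach \cite{VT}. Local models for entangled states go back to Werner \cite{Werner} for projective measurements and to Barrett \cite{Barrett} for POVMs. Building on them, Almeida, Pironio, Barrett, T\'oth and Ac\'in \cite{Almeida} studied arbitrary states and obtained
\begin{equation}\label{eq:known}
\frac1{d^2}\lesssim\pL(d)\lesssim\frac1d .
\end{equation}
If only projective measurements are allowed, their lower bound has order $(\log d)/d^2$. The upper bound comes from a two-qubit state embedded in dimension $d$ \cite{ADGL}. We refer to \cite{ADA} for a survey. We are not aware of later work that closes the polynomial gap in \eqref{eq:known}.

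More is known for particular symmetric families. Wiseman, Jones and Doherty \cite{WJD} found the projective steering thresholds of Werner and isotropic states. For Werner states, the threshold is the same for POVMs. This was proved for qubits in \cite{Renner,ZhangChitambar} and in every dimension by Zhang and Chen \cite{ZhangChen}. For the maximally entangled state, the steering and Bell thresholds are $1/d$ up to logarithmic factors \cite{Almeida,Palazuelos,WJD}. These results do not determine \eqref{eq:thresholds}. We shall see that the most robust states have Schmidt rank of order $\log d$.

Our use of Haar averaging and flat spectra parallels the work of Sun and Xu \cite{SunXu} on condition numbers of positive semidefinite matrix sensing. They bound every sensing family by averaging over Haar rotations of a test matrix that has flat spectrum and lives on a small principal block. They then show that a rotation-invariant ensemble meets the bound, because flat spectra are extremal. Our proof has two analogous steps, with a hidden variable model in place of the sensing family. A hidden variable model need not respond linearly to the measurement, so their explicit averages must be replaced by an estimate for arbitrary response functions.

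That estimate belongs to communication complexity. The link between Bell tests with rare detections and communication protocols is developed in \cite{LLR,Massar}. Chakrabarti and Regev \cite{CR}, followed by Vidick \cite{Vidick} and Sherstov \cite{Sherstov}, showed that the inner product cannot be too concentrated on a product of two sets of measure $e^{-\gamma r}$ in dimension $r$, provided that $\gamma$ is small. Montanaro \cite{Montanaro} used this circle of ideas to prove that simulating the transmission of an $r$-dimensional quantum state takes $\Omega(r)$ bits. To find the constant in $\pL(d)$ we need a sharp statement for every $\gamma>0$.

\subsection{Notation}
Logarithms are natural unless a base is shown. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $|\mu|$ for the total mass of a measure. We identify $\C^r$ with $\R^{2r}$, with real inner product $\ip uv=\operatorname{Re}v^*u$. Differential entropy is $h$, and relative entropy is $D(\cdot\|\cdot)$. A random vector $Y$ has \emph{Poincar\'e constant at most $H$} if $\Var\psi(Y)\le H\,\E|\nabla\psi(Y)|^2$ for all smooth $\psi$ such that $\psi$ and $\nabla\psi$ grow at most polynomially. All families of functions are jointly measurable.

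\begin{table}[ht]
\centering
\caption{Recurring symbols.}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{0.2\textwidth}p{0.74\textwidth}@{}}
\hline
Symbol & Meaning\\
\hline
$\pL(d)$, $\pU(d)$ & The thresholds in \eqref{eq:thresholds}.\\
$B$ & The rescaled visibility in \eqref{eq:B}.\\
$\kappa$, $y_0$, $x_0$ & The constants in Definition~\ref{def:kappa}.\\
$\Phi_r$ & The pure state with vector $r^{-1/2}\sum_{k\le r}e_k\otimes e_k$.\\
$Z$ & A standard complex Gaussian variable, with $\E|Z|^2=1$.\\
$e_\theta$ & The character $x\mapsto\exp(2i\operatorname{Re}\bar\theta x)$ of $\C$.\\
$C(m,L)$ & The cost function in \eqref{eq:cost}.\\
\hline
\end{tabular}
\end{table}

\subsection{Our contribution}

\subsubsection{The Threshold for Bell Nonlocality}

It is convenient to replace $p$ by the number $B\ge0$ defined by
\begin{equation}\label{eq:B}
p=\frac{B^2}{d^2+B^2},\qquad\text{so that}\qquad \rho_p=\frac{I+B^2\rho}{d^2+B^2}.
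\end{equation}

\begin{definition}\label{def:kappa}
Set
\[
\kappa:=\max_{y>0}\frac{\log(1+y^2)}{y}\approx0.8047 .
\]
Let $y_0\approx1.9803$ be the maximizer, and let $x_0:=\log(1+y_0^2)=\kappa y_0\approx1.5936$.
\end{definition}

Our first theorem exhibits states that remain nonlocal at a visibility of order $(\log d)^2/d^2$.

\begin{theorem}\label{thm:upper}
Fix $\varepsilon>0$, and let $r=\lceil2(1+\varepsilon)(\log d)/x_0\rceil$ and $B=y_0r$. For all sufficiently large $d$, the state $(\Phi_r)_p$ violates a Bell inequality with two-outcome projective measurements.
\end{theorem}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Its value of $B$ is asymptotic to $2(1+\varepsilon)\kappa^{-1}\log d$. The next theorem shows that no state and no choice of POVMs does better.

\begin{theorem}\label{thm:lower}
Fix $0<\zeta<2/\kappa$ and let $B=\zeta\log d$. For all sufficiently large $d$, the state $\rho_p$ is local for every state $\rho$ on $\C^d\otimes\C^d$. Consequently,
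\begin{equation}\label{eq:main}
\lim_{d\to\infty}\frac{d^2\,\pL(d)}{(\log d)^2}=\frac4{\kappa^2}\approx6.1766 .
\end{equation}
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. The estimate behind Theorem~\ref{thm:upper} also determines the classical cost of a noisy quantum message.

\begin{proposition}\label{prop:comm}
Fix $t\in(0,1)$. Alice and Bob receive unit vectors $u,v\in\C^r$, share randomness and communicate in both directions. Bob must output $1$ with probability $t|v^*u|^2+(1-t)/r$. The least worst-case number of bits needed is $(1+o(1))\,r\log_2\frac1{1-t}$ as $r\to\infty$.
\end{proposition}

The upper bound in Proposition~\ref{prop:comm} is a one-way protocol of the kind studied by Montina \cite{Montina}. The new part is the matching lower bound for two-way protocols. The proof is in the Appendix.

\subsubsection{The Threshold for Steering}

The same tools apply to \eqref{eq:lhs}.

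\begin{theorem}\label{thm:steering}
We have
\[
\lim_{d\to\infty}\frac{d^2\,\pU(d)}{(\log d)^2}=\frac1{\kappa^2}\approx1.5441 .
\]
The upper bound is witnessed by two-outcome projective measurements on a noisy state $\Phi_r$ with $r$ of order $\log d$.
\end{theorem}

Theorem~\ref{thm:steering} is proved in Section~\ref{sec:steering}.

\begin{remark}
Compared with \eqref{eq:known}, formula \eqref{eq:main} lowers the upper bound by a factor of order $d/(\log d)^2$ and raises the lower bound by a factor of order $(\log d)^2$. Our witnesses are projective and our models cover all POVMs, so both limits remain valid when only projective measurements are allowed. In that setting we gain a factor of order $\log d$ over the lower bound of \cite{Almeida}. The results are asymptotic, and we do not determine either threshold for a fixed $d$.
\end{remark}

\section{Proof of Theorem~\ref{thm:upper}: A Universal Obstruction to Local Models}\label{sec:upper}

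Theorem~\ref{thm:upper} follows from a lower bound on the mass of any representation of one fixed kernel by products. We state this bound first and prove it afterwards.

\begin{lemma}\label{lem:mass}
Let $c>0$ and $0<\gamma<\log(1+c)$. There are $\delta>0$ and $r_0$ such that the following holds for $r\ge r_0$. Let $u,v$ be independent and uniform on the unit sphere of $\C^r$. If a finite measure $\mu$ and functions $f_\lambda,g_\lambda$ with values in $[0,1]$ satisfy
\[
\E\left|\int f_\lambda(u)g_\lambda(v)\,d\mu(\lambda)-\bigl(1+cr|v^*u|^2\bigr)\right|\le\delta,
\]
then $|\mu|\ge e^{\gamma r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $c=B^2/r^2=y_0^2$ and $\gamma=x_0/(1+\varepsilon/2)$, and take $\delta$ from Lemma~\ref{lem:mass}. Regard $\C^r$ as the span of $e_1,\dots,e_r$ in $\C^d$. For unit vectors $u,v\in\C^r$, let Alice measure $\{\bar u\bar u^*,I-\bar u\bar u^*\}$ and let Bob measure $\{vv^*,I-vv^*\}$. By \eqref{eq:B}, both obtain the first outcome with probability
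\begin{equation}\label{eq:click}
\frac{1+cr|v^*u|^2}{d^2+B^2}.
\end{equation}
Choose a Borel map $u\mapsto u^\circ$ from the sphere onto a finite subset, so fine that replacing $(u,v)$ by $(u^\circ,v^\circ)$ changes $cr|v^*u|^2$ by at most $\delta$.

Suppose that these finitely many measurements admit a model \eqref{eq:local}. Let $f_\lambda(u)$ and $g_\lambda(v)$ be its probabilities of the first outcome for the settings $u^\circ$ and $v^\circ$, and put $\mu=(d^2+B^2)\pi$. Lemma~\ref{lem:mass} gives
\[
d^2+B^2\ge e^{\gamma r}\ge d^{\,2(1+\varepsilon)/(1+\varepsilon/2)}.
\]
Since $B=O(\log d)$, this is false for large $d$.
\end{proof}

It remains to prove Lemma~\ref{lem:mass}. The idea is that, on a product set of measure $e^{-\gamma r}$, the variable $\sqrt r\,v^*u$ approximately contains an independent Gaussian summand of variance $e^{-\gamma}$. On the other hand, the law of $Z$ weighted by $1+c|Z|^2$ has no such summand of variance greater than $1/(1+c)$. We use three lemmas. The first expresses the latter fact through a test function, and is proved in the Appendix.

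\begin{lemma}\label{lem:test}
Let $c>0$ and $1/(1+c)<\sigma^2<1$. There is a real function $W$ on $\C$, which is a finite linear combination of characters $e_\theta$, such that
\[
\E W(x+\sigma Z)\ge0\quad\text{for all }x\in\C,\qquad \E\bigl[(1+c|Z|^2)W(Z)\bigr]<0 .
\]
\end{lemma}

The second lemma splits an arbitrary distribution, at a small cost in entropy, into pieces that satisfy a Poincar\'e inequality after smoothing. Splitting a measure into concentrated pieces is a theme of Austin's work \cite{Austin}. The relation between convex envelopes of entropies and maximal correlation that we use is discussed in \cite{AGKN}.

\begin{lemma}\label{lem:split}
Let $P$ be a probability measure on $\Omega_r:=\{x\in\R^{2r}:|x|^2\le r\}$, and let $G\sim\mathcal N(0,\tau I_{2r})$ with $\tau>0$. Then $P$ is a mixture $\int Q\,d\pi(Q)$ of probability measures on $\Omega_r$ with the following properties.
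\begin{enumerate}
\item[(i)] $\int D(Q\|P)\,d\pi(Q)\le r/\tau$.
\item[(ii)] For $\pi$-almost every $Q$, if $U\sim Q$ is independent of $G$, then $U+G$ has Poincar\'e constant at most $2\tau$.
\end{enumerate}
\end{lemma}

The third lemma is a central limit theorem for such pieces. A related connection between isoperimetry and Gaussian inner products was found for log-concave measures in \cite{JLV}.

\begin{lemma}\label{lem:clt}
Let $U,V,G,G'$ be independent random vectors in $\R^N$, where $G,G'\sim\mathcal N(0,\tau I_N)$ and $U,V$ are bounded, with covariance matrices $\Sigma,\Sigma'$. Suppose that $U+G$ and $V+G'$ have Poincar\'e constant at most $H$. Put $L=\ip UV-\ip{U-\E U}{V-\E V}$. Then, for $|t|\le T/\sqrt N$,
\[
\E e^{it\ip UV}=e^{-t^2\Tr(\Sigma\Sigma')/2}\,\E e^{itL}+O_{H,T}(N^{-1/2}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Choose $\gamma<\gamma_1<\gamma_2<\log(1+c)$ and put $\sigma^2=e^{-\gamma_2}$. Take $W$ from Lemma~\ref{lem:test}, multiplied by a positive constant so that
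\[
\E\bigl[(1+c|Z|^2)(W(Z)+1)\bigr]\le-3 .
\]
Set $w=\|W\|_\infty+1$ and $\delta=1/w$. Let $U,V$ be independent and uniform on $\Omega_r$, and write $u=U/|U|$, $v=V/|V|$ and $X=V^*U/\sqrt r$. We claim that, for large $r$ and all $f,g$ with values in $[0,1]$,
\begin{equation}\label{eq:bell}
\E\bigl[f(u)g(v)(W(X)+1)\bigr]\ge-we^{-\gamma_1r}.
\end{equation}
This is the Bell inequality that we use.

Assume \eqref{eq:bell} for the moment. The pair $(\sqrt r\,v^*u,X)$ converges in law to $(Z,Z)$, and $\E(r|v^*u|^2)^2\le2$. Hence $\E[(1+cr|v^*u|^2)(W(X)+1)]\le-2$ for large $r$. Integrating \eqref{eq:bell} against $\mu$ gives
\[
-we^{-\gamma_1r}|\mu|\le-2+w\delta=-1 .
\]
Thus $|\mu|\ge e^{\gamma_1r}/w\ge e^{\gamma r}$ for large $r$.

We now prove \eqref{eq:bell}. It is immediate if $\E f\,\E g<e^{-\gamma_1r}$. Otherwise, let $P$ and $P'$ be the probability measures with densities $f(x/|x|)/\E f$ and $g(x/|x|)/\E g$ relative to the uniform distribution on $\Omega_r$. It suffices to show that $W(X)$ has mean at least $-1$ under $P\otimes P'$.

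Fix $\tau$ so large that $2w/\sqrt\tau\le1/2$ and $\gamma_1+2/\sqrt\tau<\gamma_2$. Split $P$ and $P'$ by Lemma~\ref{lem:split}. Call a piece $Q$ of $P$ \emph{good} if it satisfies (ii) and $D(Q\|P)\le r/\sqrt\tau$, and define good pieces $Q'$ of $P'$ in the same way. By Markov's inequality, pairs containing a bad piece have total weight at most $2/\sqrt\tau$. They contribute at least $-1/2$ to the mean of $W(X)$.

From now on, let $U\sim Q$ and $V\sim Q'$ be independent, with both pieces good. Let $\Sigma,\Sigma'$ be their real covariance matrices. The Lebesgue density of $P$ is at most $1/(\vol(\Omega_r)\E f)$, and Gaussians maximize entropy for a given covariance. Therefore
\[
\log\bigl(\vol(\Omega_r)\,\E f\bigr)-\frac r{\sqrt\tau}\le h(U)\le r\log(2\pi e)+\frac12\log\det\Sigma .
\]
Since $\vol(\Omega_r)^{1/r}\to\pi e$, it follows that
\[
(\det\Sigma)^{1/(2r)}\ge\bigl(\tfrac12-o(1)\bigr)(\E f)^{1/r}e^{-1/\sqrt\tau}.
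\]
The same bound holds for $\Sigma'$, with $g$ in place of $f$.

Put $X_0=(V-\E V)^*(U-\E U)/\sqrt r$. For $\omega\in\C$ with $|\omega|=1$, the real covariance $\Sigma'_\omega$ of $\omega V$ has the same determinant as $\Sigma'$. The arithmetic--geometric mean inequality now gives, for large $r$,
\begin{equation}\label{eq:amgm}
\Var(\operatorname{Re}\bar\omega X_0)=\frac{\Tr(\Sigma\Sigma'_\omega)}r\ge2(\det\Sigma\det\Sigma')^{1/(2r)}\ge\frac{\sigma^2}2 .
\end{equation}
Let $Z_0$ be a centered Gaussian vector in $\C=\R^2$ with the covariance of $X_0$, independent of $(U,V)$. By \eqref{eq:amgm}, $Z_0$ has the law of $\sigma Z$ plus an independent Gaussian vector. Hence Lemma~\ref{lem:test} gives $\E W(X-X_0+Z_0)\ge0$.

For each nonzero frequency $\theta$ of $W$, apply Lemma~\ref{lem:clt} to $U$ and $\omega V$, with $\omega=\theta/|\theta|$, $N=2r$ and $t=2|\theta|/\sqrt r$. We obtain
\[
\E e_\theta(X)=\E e_\theta(X-X_0+Z_0)+O(r^{-1/2}).
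\]
There are finitely many frequencies, so $\E W(X)\ge-O(r^{-1/2})$, with a constant depending only on $W$ and $\tau$. Adding the contribution of the bad pairs proves \eqref{eq:bell}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
For a probability measure $Q$ on $\Omega_r$, take $U\sim Q$ independent of $G$ and set
\[
F(Q):=h(U+G)+\tfrac12D(Q\|P).
\]
The probability measures on $\Omega_r$ form a compact metrizable space in the weak topology. On this space, the first term of $F$ is continuous by dominated convergence, and the second is lower semicontinuous. The mixing measures with barycenter $P$ form a compact set, so one of them, say $\pi$, minimizes $\int F\,d\pi$.

For every $Q$ we have
\[
h(G)\le h(U+G)\le h(G)+r\log\Bigl(1+\frac1{2\tau}\Bigr)\le h(G)+\frac r{2\tau}.
\]
Comparing $\pi$ with the point mass at $P$ proves (i).

For (ii), let $\varphi$ be continuous on $\Omega_r$, and put $\varphi_0=\varphi-\int\varphi\,dQ$ and $Y=U+G$. For small $s>0$, the measure $Q$ is the average of $Q_\pm=(1\pm s\varphi_0)Q$. Under $Q_\pm$, the density of $Y$ is multiplied by $1\pm s\E[\varphi_0(U)|Y]$. Write
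\[
j(x)=\tfrac12\bigl[(1+x)\log(1+x)+(1-x)\log(1-x)\bigr]=\tfrac12x^2+O(x^4).
\]
When $F(Q)<\infty$, expanding the two entropies gives
\begin{equation}\label{eq:secondvar}
\frac{F(Q_+)+F(Q_-)}2-F(Q)=\frac12\,\E j\bigl(s\varphi_0(U)\bigr)-\E j\bigl(s\E[\varphi_0(U)|Y]\bigr).
\end{equation}
For fixed $\varphi$ and $s$, this is nonnegative for $\pi$-almost every $Q$. Otherwise, splitting all $Q$ for which it is negative would decrease $\int F\,d\pi$.

Let $\varphi$ range over a countable dense set and let $s\to0$ through the rationals. We find that, for almost every $Q$, conditional expectation given $Y$ has norm at most $1/\sqrt2$ on centered $L^2$ functions of $U$. Its adjoint has the same norm, so $\Var\E[\psi(Y)|U]\le\frac12\Var\psi(Y)$. The law of total variance and the Gaussian Poincar\'e inequality then yield
\[
\Var\psi(Y)\le2\,\E\Var(\psi(Y)|U)\le2\tau\,\E|\nabla\psi(Y)|^2 .\qedhere
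\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Put $U_0=U-\E U$, $V_0=V-\E V$, $Y=U_0+G$ and $Y'=V_0+G'$. The covariances of $Y$ and $Y'$ are $S=\Sigma+\tau I$ and $S'=\Sigma'+\tau I$. Applying the Poincar\'e inequality to linear and quadratic forms gives $S,S'\preceq HI$ and
\begin{equation}\label{eq:quad}
\Var\ip Y{AY}\le4H^2\|A\|_F^2,\qquad \Var\ip{Y'}{AY'}\le4H^2\|A\|_F^2
\end{equation}
for symmetric $A$. By duality, every complex random variable $\xi$ with $|\xi|\le1$ satisfies
\begin{equation}\label{eq:dual}
|\E[\xi Y']|\le\sqrt H,\qquad\bigl\|\E[\xi(Y'Y'^\top-S')]\bigr\|_F\le2H .
\end{equation}
Below, the Poincar\'e inequality is applied coordinatewise to real and imaginary parts. Write $\phi(t)=\E e^{it\ip Y{Y'}}$.

We first separate the linear terms. Let $a=e^{it\ip U{\E V}}$ and $b=e^{it\ip{\E U}{V_0}}$, so that $ab=e^{itL}$ and $\E a\,\E b=\E e^{itL}$. By \eqref{eq:dual}, the function $\Gamma_b(y)=\E[be^{it\ip y{Y'}}]$ has gradient of norm at most $|t|\sqrt H$. Hence $\Var\Gamma_b(Y)\le H^2t^2$, and replacing $a$ by $\E a$ in $\E[a\Gamma_b(Y)]$ causes an error of at most $H|t|$. Repeating the argument with the two sides exchanged gives
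\begin{equation}\label{eq:decouple}
\bigl|\E[ab\,e^{it\ip Y{Y'}}]-\phi(t)\,\E e^{itL}\bigr|\le2H|t| .
\end{equation}

We next compute $\phi$. Let $\Gamma_1(y)=\E e^{it\ip y{Y'}}$, so that $\Gamma_1(Y)$ has mean $\phi(t)$ and variance at most $H^2t^2$. Consider the vector field
\[
\Psi(y)=i\,\E\bigl[Y'e^{it\ip y{Y'}}\bigr]+t\phi(t)S'y .
\]
It satisfies $\E[Y^\top\Psi(Y)]=\phi'(t)+t\Tr(SS')\phi(t)$. Its Jacobian matrix is
\[
\nabla\Psi(y)=-t\bigl(\Gamma_1(y)-\phi(t)\bigr)S'-t\,\E\bigl[e^{it\ip y{Y'}}(Y'Y'^\top-S')\bigr].
\]
Since $\|S'\|_F\le H\sqrt N$, \eqref{eq:dual} gives $(\E\|\nabla\Psi(Y)\|_F^2)^{1/2}\le|t|(H^2T+2H)$. The vector $Y$ is centered, so the Cauchy--Schwarz and Poincar\'e inequalities yield
\[
\bigl|\phi'(t)+t\Tr(SS')\phi(t)\bigr|\le\sqrt{HN}\cdot\sqrt H\,|t|(H^2T+2H)=O_{H,T}(1).
\]
Solving this differential inequality from $\phi(0)=1$, we obtain
\begin{equation}\label{eq:phi}
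\phi(t)=e^{-t^2\Tr(SS')/2}+O_{H,T}(N^{-1/2}).
\end{equation}

Finally, we remove the added noise from $\E[ab\,e^{it\ip Y{Y'}}]$. Integrating out $G$ produces the factor $e^{-\tau t^2|Y'|^2/2}$. Since $\tau\le H$ and $\Var|Y'|^2\le4H^2N$, we may replace $|Y'|^2$ by $\Tr S'$ with error $O_{H,T}(N^{-1/2})$. Integrating out $G'$ then produces $e^{-\tau t^2|U_0|^2/2}$. As $\E[|Y|^2\,|\,U]=|U_0|^2+\tau N$, we have $\Var|U_0|^2\le\Var|Y|^2$. So we may likewise replace $|U_0|^2$ by $\Tr\Sigma$. Thus
\[
\E[ab\,e^{it\ip Y{Y'}}]=e^{-\tau t^2(\Tr S'+\Tr\Sigma)/2}\,\E e^{it\ip UV}+O_{H,T}(N^{-1/2}).
\]
The exponential factor is at least $e^{-H^2T^2}$, and $\Tr(SS')=\Tr(\Sigma\Sigma')+\tau(\Tr S'+\Tr\Sigma)$. Together with \eqref{eq:decouple} and \eqref{eq:phi}, this proves the lemma.
\end{proof}

\section{Asymptotic Attainment by Local Models: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

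We begin with standard reductions. By convexity and the Schmidt decomposition, we may assume that $\rho$ is pure, with vector $B^{-1}\sum_ik_i\,e_i\otimes e_i$. Here
\begin{equation}\label{eq:K}
K=\operatorname{diag}(k_1,\dots,k_d),\qquad k_1\ge\dots\ge k_d\ge0,\qquad\|K\|_F=B .
\end{equation}
Every POVM is a coarse-graining of one with rank-one elements. We may therefore write the elements of Alice's and Bob's POVMs as $\alpha_a\bar u_a\bar u_a^*$ and $\beta_bv_bv_b^*$, with unit vectors $u_a,v_b$. The dependence on the settings $x,y$ is suppressed. We have $\sum_a\alpha_au_au_a^*=\sum_b\beta_bv_bv_b^*=I$, and the probabilities to be reproduced are
\begin{equation}\label{eq:target}
\frac{\alpha_a\beta_b}{d^2+B^2}\bigl(1+|v_b^*Ku_a|^2\bigr).
\end{equation}

The proof rests on two lemmas, which are proved in the following subsections. The first is a converse to Lemma~\ref{lem:mass} for an arbitrary spectrum.

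\begin{lemma}\label{lem:factor}
Fix $\varepsilon\in(0,1/10)$ and let $B$ be sufficiently large. For every $d$, every $K$ as in \eqref{eq:K} and every finite set of unit vectors in $\C^d$, there are a measure $\mu$ and functions $f_\lambda,g_\lambda$ with values in $[0,1]$ such that, for all $u,v$ in the set,
\begin{equation}\label{eq:factor}
\begin{gathered}
\int f_\lambda(u)g_\lambda(v)\,d\mu=1-\varepsilon+|v^*Ku|^2,\\
\int f_\lambda(u)\,d\mu\le M,\qquad\int g_\lambda(v)\,d\mu\le M,\qquad|\mu|\le M^2 .
\end{gathered}
\end{equation}
Here $\log M=\dfrac{\kappa B}{2\sqrt{1-5\varepsilon}}+O_\varepsilon(B^{7/8})$.
\end{lemma}

The second lemma turns such a representation into an exact local model.

\begin{lemma}\label{lem:complete}
For every $\varepsilon\in(0,1)$ there is $\eta>0$ with the following property. If \eqref{eq:factor} holds for all the vectors $u_a,v_b$, and $B^2(M+B^2+1)\le\eta d$, then the probabilities \eqref{eq:target} have the form \eqref{eq:local}.
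\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\varepsilon\in(0,1/10)$ with $\kappa\zeta<2\sqrt{1-5\varepsilon}$. For $B=\zeta\log d$ and large $d$, Lemma~\ref{lem:factor} gives $M\le d^{1-\varepsilon'}$ with a fixed $\varepsilon'>0$. Hence Lemma~\ref{lem:complete} applies for all large $d$, uniformly in the state and the measurements. By \eqref{eq:B}, this gives the lower bound in \eqref{eq:main}. The visibilities at which a given state is local form an interval containing $0$, so Theorem~\ref{thm:upper} gives the upper bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:factor}}

We obtain \eqref{eq:factor} from a two-way protocol in which each party describes about half of the relevant coordinates. The basic step is to send a noisy copy of a vector, measured against a rotation-invariant reference distribution. For $m\ge1$ and $L\ge0$, define
\begin{equation}\label{eq:cost}
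C(m,L):=1+m\log\Bigl(1+\frac{(L+2)^2}m\Bigr)\le1+\min\bigl\{\kappa\sqrt m\,(L+2),\ (L+2)^2\bigr\}.
\end{equation}

\begin{lemma}\label{lem:vector}
Let $\nu_{m,L}$ be the uniform distribution on the ball $\{z\in\C^m:|z|^2\le m+\frac12+(L+2)^2\}$. For every $w\in\C^m$ with $|w|\le L$, there is a random vector $z$ with
\[
\E z=w,\qquad\E(z-w)(z-w)^*=I,
\]
whose law is at most $e^{C(m,L)}\nu_{m,L}$. Moreover, $\int zz^*\,d\nu_{m,L}\preceq(1+(L+2)^2)I$.
\end{lemma}

Lemma~\ref{lem:vector} is proved in the Appendix. We also need Grothendieck's inequality, whose real constant is smaller than $2$, in its dual form.

\begin{lemma}[\cite{Krivine}]\label{lem:groth}
Let $(x_i)$ and $(y_j)$ be finite families in the unit ball of a real Hilbert space. There are jointly distributed random signs $\varphi_i,\psi_j\in\{\pm1\}$ with $\E\varphi_i\psi_j=\ip{x_i}{y_j}/2$ for all $i,j$.
\end{lemma}

We divide the coordinates into consecutive blocks, as in the block argument of compressed sensing \cite{CRT}. Let $m=\lceil B^{3/4}\rceil$ and $J=\lceil B^{1/2}\rceil$. After padding with zeros, we may assume that $d>mJ$. The first $mJ$ coordinates form blocks $1,\dots,J$ of size $m$, and the remaining coordinates form block $0$. Write $K_j,u_j,v_j$ for the restrictions to block $j$, and $t_j$ for the largest entry of $K_j$. Since the $k_i$ decrease,
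\begin{equation}\label{eq:blocks}
t_1\le B,\qquad m\sum_{j=2}^Jt_j^2\le B^2,\qquad t_0\le B^{3/8}.
\end{equation}
For every $\ell\in[0,\infty)^J$ with $|\ell|\le2$, we then have
\begin{equation}\label{eq:flat}
\max_{1\le j\le J}C(m,t_j\ell_j)=O(B^{7/8}),\qquad\sum_{j=1}^JC(m,t_j\ell_j)\le\kappa B|\ell|+O(B^{7/8}).
\end{equation}
Indeed, each term is $O(m\log B)$. By \eqref{eq:cost}, the terms with $j\ge2$ sum to at most $\kappa\sqrt m\sum_{j\ge2}t_j\ell_j+O(J\sqrt m)$, and we apply the Cauchy--Schwarz inequality with \eqref{eq:blocks}. Inequality \eqref{eq:flat} is the reason that a flat spectrum is extremal.

The \emph{profile} of a unit vector $u$ is $s=(s_1,\dots,s_J)$, where $s_j$ is the least positive multiple of $1/B$ that is at least $|u_j|$. There are at most $(B+1)^J=e^{O(B^{7/8})}$ profiles, and each satisfies
\begin{equation}\label{eq:profile}
1/B\le s_j\le2,\qquad|s|\le1+\sqrt J/B .
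\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Alice holds $u$ and Bob holds $v$. A \emph{message of cost $C\ge0$} is a random element chosen by one party whose law, given that party's input and the earlier messages, is at most $e^C\nu$. The probability measure $\nu$ and the number $C$ may depend on the earlier messages only. A message with $n$ possible values costs $\log n$, and shared randomness is a message of cost $0$. Put $\vartheta=1-5\varepsilon$. Implied constants may depend on $\varepsilon$.

\emph{Step 1: profiles.} The parties exchange their profiles $s$ and $s'$. Set $\ell_j=\sqrt{s_js_j'/\vartheta}$ and $L_j=t_j\ell_j$. By \eqref{eq:profile}, $|\ell|\le(1+\sqrt J/B)/\sqrt\vartheta\le2$. By \eqref{eq:flat}, they can divide the blocks $1,\dots,J$ between them so that each party's sum of $C(m,L_j)$ is at most
\begin{equation}\label{eq:half}
\frac{\kappa B}{2\sqrt\vartheta}+O(B^{7/8}).
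\end{equation}

\emph{Step 2: the leading blocks.} If block $j$ belongs to Alice, she uses Lemma~\ref{lem:vector} to send $z_j$ with mean $(\ell_j/s_j)K_ju_j$, at cost $C(m,L_j)$. Bob forms $(s_j/\ell_j)v_j^*z_j$. If the block belongs to Bob, he sends $z_j$ with mean $(\ell_j/s_j')K_jv_j$, and Alice forms $(s_j'/\ell_j)z_j^*u_j$.

In both cases the estimate has mean $v_j^*K_ju_j$. Its variance is $s_j^2|v_j|^2/\ell_j^2$ or $s_j'^2|u_j|^2/\ell_j^2$, respectively. This variance is known to the receiver and is at most $\vartheta s_js_j'$. The blocks use independent noise. Let $Y_1$ and $Y_2$ be the sums of the estimates held by Alice and Bob, and let $V_1,V_2$ be their variances. For large $B$,
\begin{equation}\label{eq:variances}
V_1+V_2\le\vartheta|s||s'|\le\vartheta+\varepsilon .
\end{equation}

\emph{Step 3: the remaining block.} Apply Lemma~\ref{lem:groth} to the vectors $B^{-3/8}K_0u_0$ on Alice's side and $v_0$, $iv_0$ on Bob's side, with the signs determined by shared randomness. After receiving at most two signs from Alice, Bob can form a complex number $T$ with $\E T=v_0^*K_0u_0$ and $|T|^2=8B^{3/4}$.

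They repeat this independently $n=\lceil16B^{3/4}/\varepsilon\rceil$ times, at cost $O(B^{3/4})$. Bob computes the average $\bar T$ and
\[
V_0=\frac1{n(n-1)}\sum_{i=1}^n|T_i-\bar T|^2 .
\]
Then $\E V_0=\Var\bar T$, and always $V_0\le8B^{3/4}/(n-1)\le\varepsilon$.

\emph{Step 4: the output.} For all $z_j$ in the supports of their reference measures, $|Y_1|$ and $|Y_2|$ are at most $B^{O(1)}$. Alice uses Lemma~\ref{lem:vector} in dimension one to send $z$ with mean $Y_1/\sqrt\varepsilon$. She also sends an unbiased random rounding $\widehat V_1$ of $V_1$ to an adjacent multiple of $\varepsilon$. These messages cost $O(\log B)$. Bob outputs
\[
R=\bigl|\sqrt\varepsilon\,z+Y_2+\bar T\bigr|^2+1-2\varepsilon-V_0-\widehat V_1-V_2 .
\]
The variable inside the modulus has mean $v^*Ku$ and variance $\varepsilon+V_1+V_2+\Var\bar T$. Hence
\[
\E R=1-\varepsilon+|v^*Ku|^2 .
\]
By \eqref{eq:variances}, $R\ge1-3\varepsilon-(\vartheta+2\varepsilon)=0$. Also $R\le R_*$ for a fixed number $1\le R_*\le B^{O(1)}$.

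\emph{Step 5: from the protocol to a measure.} On every transcript, each party's total cost is at most a fixed number $C_*$ of the form \eqref{eq:half}. Let $\mu_0$ be the measure on transcripts $\lambda$ obtained by composing the kernels $e^C\nu$ of all messages. Let $f_\lambda(u)\in[0,1]$ be the product of the densities of Alice's messages relative to these kernels. Define $g_\lambda(v)$ in the same way for Bob, with the additional factor $R/R_*$. We truncate this factor to $[0,1]$, which changes nothing on transcripts that can occur.

With $\mu=R_*\mu_0$, we have $\int f_\lambda(u)g_\lambda(v)\,d\mu=\E R$ and $|\mu|\le R_*e^{2C_*}$. In $\int f_\lambda(u)\,d\mu$, each of Alice's kernels becomes a probability measure, so this integral is at most $R_*e^{C_*}$. The same bound holds for Bob. Thus \eqref{eq:factor} holds with $M=R_*e^{C_*}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}

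Few outcomes of a POVM have a large value of $|Ku_a|$. We use \eqref{eq:factor} on those outcomes, and absorb the rest into a small part of the noise. The absorption step is a standard argument with affine combinations of local models; compare \cite{DKLR}.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
A \emph{kernel} is a real function of $(a,x;b,y)$. Let $\E_a$ and $\E_b$ denote averaging over outcomes with the probability weights $\alpha_a/d$ and $\beta_b/d$. Call a kernel \emph{local} if it is an integral, against a finite positive measure, of products $\varphi(a,x)\psi(b,y)$ with $\varphi,\psi\ge0$ and $\E_a\varphi=\E_b\psi=1$. Local kernels form a convex cone. Writing $X=v_b^*Ku_a$, we must show that $1+|X|^2$ is local.

Call a kernel $T$ \emph{non-signalling} if $\E_aT$ does not depend on $x$ and $\E_bT$ does not depend on $y$. Local kernels are non-signalling, and so is $|X|^2$. Define
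\[
\|T\|_\wedge=\min\Bigl\{\sum_l\|\varphi_l\|_\infty\|\psi_l\|_\infty:T=\sum_l\varphi_l(a,x)\psi_l(b,y)\Bigr\}.
\]

We first show that, for every non-signalling kernel $\Delta$,
\begin{equation}\label{eq:absorb}
9\|\Delta\|_\wedge+\Delta\quad\text{is local}.
\end{equation}
If $|\varphi|,|\psi|\le1$ and $\E_a\varphi=\E_b\psi=0$, then $1+\varphi$ and $1+\psi$ are local, and so is
\[
1+\varphi\psi=\tfrac12(1+\varphi)(1+\psi)+\tfrac12(1-\varphi)(1-\psi).
\]
Now write
\[
\Delta=(1-\E_a)(1-\E_b)\Delta+(1-\E_a)\E_b\Delta+\E_a(1-\E_b)\Delta+\E_a\E_b\Delta .
\]
The first term is a sum of centered products of total weight at most $4\|\Delta\|_\wedge$. The next two are centered functions of $(a,x)$ alone and of $(b,y)$ alone, each bounded by $2\|\Delta\|_\wedge$. The last is a constant of modulus at most $\|\Delta\|_\wedge$. This proves \eqref{eq:absorb}.

Next, suppose that $T=\int\varphi_\lambda\psi_\lambda\,d\mu'$, where $\varphi_\lambda,\psi_\lambda\ge0$, $\E_a\varphi_\lambda\le1$ and $\E_b\psi_\lambda\le1$. Its \emph{completion}
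\[
\widetilde T=\int(\varphi_\lambda+1-\E_a\varphi_\lambda)(\psi_\lambda+1-\E_b\psi_\lambda)\,d\mu'
\]
is local. With $F=\int\varphi_\lambda\,d\mu'$ and $G=\int\psi_\lambda\,d\mu'$, expansion gives
\begin{equation}\label{eq:completion}
\widetilde T-T=(F-\E_aF)+(G-\E_bG)+|\mu'|-\E_aT-\E_bT+\E_a\E_bT .
\end{equation}

Put $\delta=\varepsilon/40$ and $q=B^2/(\delta d)$. Let $\chi(a,x)$ and $\chi'(b,y)$ be the indicators of $|Ku_a|^2>\delta$ and $|Kv_b|^2>\delta$. Since $\sum_a\alpha_a|Ku_a|^2=B^2$, we have $\E_a\chi\le q$. Likewise $\E_b\chi'\le q$. Set $\xi=q(M+B^2+1)$. By hypothesis, $\xi\le\eta/\delta$, which we may assume is at most $1$. Consider
\[
T_1=\chi\chi'(1-\varepsilon+|X|^2),\qquad T_2=\chi(1-\chi'),\qquad T_3=1-\chi .
\]

Represent $T_1$ by $\varphi_\lambda=\chi f_\lambda/q$, $\psi_\lambda=\chi'g_\lambda/q$ and $\mu'=q^2\mu$. Then $F,G\le qM$ and $|\mu'|\le q^2M^2$. The kernel $|X|^2$ is the Frobenius inner product of $(Ku_a)(Ku_a)^*$ and $v_bv_b^*$. Lemma~\ref{lem:groth} therefore gives $\|1-\varepsilon+|X|^2\|_\wedge\le1+2B^2$. It follows that each of the last three terms in \eqref{eq:completion} has norm at most $q(1+2B^2)$. Thus $\|\widetilde T_1-T_1\|_\wedge=O(\xi)$, with an absolute constant.

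Represent $T_2$ by the single product $(\chi/q)(1-\chi')$ with weight $q$, and $T_3$ by $(1-\chi)\cdot1$ with weight $1$. Their completions differ from them by $O(q)$ in norm. Hence the local kernel $T_0=\widetilde T_1+(1-\varepsilon)(\widetilde T_2+\widetilde T_3)$ satisfies
\[
\bigl\|T_0-(1-\varepsilon)-\chi\chi'|X|^2\bigr\|_\wedge=O(\xi).
\]

By Lemma~\ref{lem:groth} again, each of $(1-\chi)|X|^2$ and $\chi(1-\chi')|X|^2$ has norm at most $2\delta$. So the non-signalling kernel $\Delta=1-\varepsilon+|X|^2-T_0$ has $\|\Delta\|_\wedge\le4\delta+O(\xi)$. This is at most $\varepsilon/9$ if $\eta$ is small enough. By \eqref{eq:absorb}, $1+|X|^2=T_0+(\varepsilon+\Delta)$ is local.
\end{proof}

\section{The Threshold for Steering}\label{sec:steering}

We now prove Theorem~\ref{thm:steering}. In a model \eqref{eq:lhs}, the mass available on a small block is about $d$, whereas in \eqref{eq:local} it is about $d^2$. This halves the critical value of $B$ and explains the factor of four.

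\begin{proof}[Proof of Theorem~\ref{thm:steering}]
We start with the upper bound. Fix $\varepsilon>0$, and put $r=\lceil(1+\varepsilon)(\log d)/x_0\rceil$, $B=y_0r$, $c=y_0^2$ and $\gamma=x_0/(1+\varepsilon/2)$. Let Alice use a finite family of measurements on $(\Phi_r)_p$ as in the proof of Theorem~\ref{thm:upper}, and suppose that \eqref{eq:lhs} holds. Define $f_\lambda$ as before. Let $\Pi$ be the projection onto $\C^r$, and set
\[
g_\lambda(v)=\frac{v^*\sigma_\lambda v}{\Tr(\Pi\sigma_\lambda)},\qquad d\mu=(d^2+B^2)\Tr(\Pi\sigma_\lambda)\,d\pi ,
\]
discarding those $\lambda$ for which the trace vanishes. Then $0\le g_\lambda\le1$ on the unit sphere of $\C^r$. Since $\int\sigma_\lambda\,d\pi$ is Bob's reduced state, $|\mu|=rd+B^2$. By \eqref{eq:click} and Lemma~\ref{lem:mass},
\[
rd+B^2\ge e^{\gamma r}\ge d^{\,(1+\varepsilon)/(1+\varepsilon/2)},
\]
which fails for large $d$. As $B$ is asymptotic to $(1+\varepsilon)\kappa^{-1}\log d$, the upper bound follows.

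For the lower bound, let $B=\zeta\log d$ with $0<\zeta<1/\kappa$, and make the reductions of Section~\ref{sec:lower}. After multiplication by $d^2+B^2$, Bob's conditional operator for the outcome $a$ is
\begin{equation}\label{eq:conditional}
\alpha_a\bigl(I+Ku_au_a^*K\bigr).
\end{equation}

Let $\mathcal W$ consist of all unit vectors in $\C^d$ and all vectors $Ku$ with $|u|=1$. We claim that there are a finite measure $\mu_0$ on $\C^d$ and probability measures $Q_w\le\mu_0$, for $w\in\mathcal W$, such that
\begin{equation}\label{eq:dominate}
\int zz^*\,dQ_w=ww^*+I,\qquad\int zz^*\,d\mu_0\preceq e^{\kappa B+O(B^{7/8})}I .
\end{equation}
For a unit vector $w$, apply Lemma~\ref{lem:vector} in dimension $d$ with $L=1$, and note that $C(d,1)\le10$. For $w=Ku$, let $s$ be the profile of $u$. Apply Lemma~\ref{lem:vector} independently in each block, with $L=t_js_j$ for $j\ge1$ and $L=B^{3/8}$ in block $0$. By \eqref{eq:cost}, \eqref{eq:flat} and \eqref{eq:profile}, the resulting law is at most $e^{\kappa B+O(B^{7/8})}\nu_s$. Here $\nu_s$ is a product of centered uniform distributions that depends only on $s$, and $\int zz^*\,d\nu_s\preceq O(B^2)I$. Summing these dominating measures over the $e^{O(B^{7/8})}$ profiles, and adding $e^{10}\nu_{d,1}$, proves \eqref{eq:dominate}.

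Since $\kappa\zeta<1$, we have $B^2\int zz^*\,d\mu_0\preceq dI$ for large $d$. By adding point masses, we can therefore choose a finite measure $\mu\ge B^2\mu_0$ with
\[
\int zz^*\,d\mu=dI+K^2 .
\]
This measure does not depend on Alice's measurement.

Given her POVM, put $\omega_a=\min\{1,|Ku_a|^2\}$ and choose $w_a\in\mathcal W$ with $Ku_a=\sqrt{\omega_a}\,w_a$. Then $\bar\omega:=\sum_a\alpha_a\omega_a\le B^2<d$. Hence the nonnegative functions $q_a=\alpha_a\omega_a\,dQ_{w_a}/d\mu$ have sum at most $1$ almost everywhere. Define the conditional distribution
\[
P(a|z)=q_a(z)+\Bigl(1-\sum_{a'}q_{a'}(z)\Bigr)\frac{\alpha_a(1-\omega_a)}{d-\bar\omega}.
\]
By \eqref{eq:dominate},
\[
\int q_a\,zz^*\,d\mu=\alpha_a\bigl(Ku_au_a^*K+\omega_aI\bigr),\qquad\int\Bigl(1-\sum_{a'}q_{a'}\Bigr)zz^*\,d\mu=(d-\bar\omega)I .
\]
Thus $\int P(a|z)\,zz^*\,d\mu$ equals \eqref{eq:conditional}. This is a model \eqref{eq:lhs}, with hidden states $zz^*/|z|^2$ and probability measure $|z|^2\,d\mu(z)/(d^2+B^2)$.
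\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:comm}}

\begin{proof}
Suppose that a protocol uses at most $n$ bits. Fix the shared randomness and one of the at most $2^{n+1}$ transcripts. The probability that this transcript occurs and Bob outputs $1$ has the form $f(u)g(v)$, with $0\le f,g\le1$. Multiplying by $r/(1-t)$, we obtain a representation of $1+cr|v^*u|^2$ with $c=t/(1-t)$ and mass at most $2^{n+1}r/(1-t)$. Lemma~\ref{lem:mass} gives the lower bound, because $1+c=1/(1-t)$.

For the upper bound, fix $t'\in(t,1)$. The cap $\{z:|z^*u|^2\ge t'\}$ in the unit sphere has measure $(1-t')^{r-1}$, and the mean of $zz^*$ over it is $t'uu^*+(1-t')I/r$. Let the parties share $O_{t,t'}((1-t')^{-r})$ independent uniform unit vectors, enough for the cap to contain one with probability at least $t/t'$.

Alice sends the index of the first such vector, or reports failure if there is none. She also reports failure at random, so that she succeeds with probability exactly $t/t'$. Bob outputs $1$ with probability $|v^*z|^2$ after a success and $1/r$ after a failure. This gives the required probability with $r\log_2\frac1{1-t'}+O_{t,t'}(1)$ bits. Now let $t'\to t$.
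\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

\begin{proof}
We have $\E e_\theta(\sigma Z)=e^{-\sigma^2|\theta|^2}$ and $\E[|Z|^2e_\theta(Z)]=(1-|\theta|^2)e^{-|\theta|^2}$. Put
\[
F(\theta):=e^{\sigma^2|\theta|^2}\,\E\bigl[(1+c|Z|^2)e_\theta(Z)\bigr]=(1+c-c|\theta|^2)\,e^{-(1-\sigma^2)|\theta|^2}.
\]
Then
\[
\int_\C F(\theta)\,d\theta=\frac{\pi\bigl(1-(1+c)\sigma^2\bigr)}{(1-\sigma^2)^2}<0 .
\]
A continuous integrable positive definite function has nonnegative integral, so $F$ is not positive definite. Thus there are finitely many $\theta_j,a_j\in\C$ with $\sum_{j,l}a_j\bar a_lF(\theta_j-\theta_l)<0$. Define the real function
\[
W=\sum_{j,l}a_j\bar a_l\,e^{\sigma^2|\theta_j-\theta_l|^2}e_{\theta_j-\theta_l}.
\]
Then $\E W(x+\sigma Z)=|\sum_ja_je_{\theta_j}(x)|^2\ge0$, while $\E[(1+c|Z|^2)W(Z)]$ is the negative sum above.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:vector}}

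\begin{proof}
Work in $\R^n$ with $n=2m$, and choose a unit vector $e$ with $w=|w|e$. Let $z=w+\xi e+\xi'$, where $\xi$ is uniform on $[-\sqrt{3/2},\sqrt{3/2}]$. The vector $\xi'$ is independent of $\xi$ and uniform on the ball of radius $R_0=\sqrt{m+1/2}$ in $e^\perp$. Then $z-w$ is centered with real covariance $I_n/2$, which gives the stated moments.

The vector $z$ is uniform on a cylinder contained in the ball of radius $R$, where $R^2=R_0^2+(L+2)^2$. Let $\omega_n$ be the volume of the unit ball in $\R^n$. We have
\[
\frac{\omega_n}{\omega_{n-1}}=\int_{-1}^1(1-s^2)^{(n-1)/2}\,ds\le\sqrt{\frac{2\pi}{n-1}} .
\]
Hence the density of $z$ relative to $\nu_{m,L}$ is at most
\[
\frac{\omega_nR^n}{\sqrt6\,\omega_{n-1}R_0^{n-1}}\le\sqrt{\frac{\pi(n+1)}{6(n-1)}}\Bigl(1+\frac{(L+2)^2}m\Bigr)^m\le e^{C(m,L)} .
\]
Finally, $\int zz^*\,d\nu_{m,L}=\frac{R^2}{m+1}I\preceq(1+(L+2)^2)I$.
\end{proof}

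\end{document}
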